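\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{problem*}{Open Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\NPpoly}{\mathrm{NP/poly}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\midd}{\mathsf{mid}}
\newcommand{\high}{\mathsf{high}}

\title{Soficness of Multidimensional Shifts Captures\\ the Complexity Class NP/poly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a necessary and sufficient condition for soficness, stated in terms of time-bounded Kolmogorov complexity, for a family of multidimensional shifts that encodes arbitrary languages. Given a language $L$, forbid on $\Z^d$ the framed cubes that display a word outside $L$. The resulting shift is sofic in some dimension if and only if $L$ is co-enumerable and belongs to $\NPpoly$. The obstacle behind this result is general: the language of every block gluing sofic shift, in every dimension, is in $\NPpoly$. Conversely, every co-enumerable language in $\NPpoly$ is polynomially equivalent to the language of a strongly irreducible sofic shift on $\Z^2$.
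\end{abstract}

\section{Introduction}

A \emph{shift} on $\Z^d$ is the set of all colorings of the grid, over a finite alphabet, that avoid a given family of finite patterns. It is \emph{of finite type} (an SFT) if this family can be chosen finite, and \emph{effective} if it can be chosen recursively enumerable. Between these two classes lie the \emph{sofic} shifts, the letter-by-letter projections of SFTs. A constraint is thus sofic if local rules can verify it once every cell is given a bounded amount of hidden information. On the line there is a complete criterion: a shift is sofic exactly when it has finitely many follower sets~\cite{LM}.

\bigskip\noindent\textbf{Multidimensional shifts.}
For $d\ge2$ no comparable criterion is known, and the literature is divided into obstacles and constructions.

The obstacles exploit the fact that the inside of a cube of side $n$ interacts with the outside through $O(n^{d-1})$ hidden letters. Pavlov~\cite{Pav} and Kass and Madden~\cite{KM} turned this fact into counting conditions. Guillon and Jeandel~\cite{GJ} and Gladkov and Mitrofanov~\cite{GM} turned it into bounds on nondeterministic communication complexity. Destombes and Romashchenko~\cite{DR}, building on~\cite{DLS}, found an obstacle of another kind: the information on the border must also be decodable in bounded time. They obtained effective non-sofic shifts with polynomially many patterns, and asked whether resource-bounded Kolmogorov complexity can also provide \emph{sufficient} conditions for soficness.

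The constructions cover substitution systems~\cite{Moz}, lifts of effective shifts to a higher dimension~\cite{Hoc,DRS,AS}, seas of squares~\cite{Wes}, and effective shifts of low density~\cite{Des}. Callard, Guillon, Paviet Salomon and Vanier~\cite{CGPV} recently derived many of these results from one sufficient condition, which asks for a hierarchical description that is both small and quickly computable. The known necessary and sufficient conditions do not meet, as the second of the following examples shows.

\begin{example}[lifts]\label{ex:lift}
Let $L$ be a language with recursively enumerable complement. Forbid on the line all words $\#w\#$ with $w\notin L$, and repeat each letter along a column of $\Z^2$. This shift is sofic however hard $L$ may be (Theorem~\ref{th:sim} below). Each word is present in infinitely many rows, so there is unlimited room to check it.
\end{example}

\begin{example}[cards]\label{ex:cards}
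Now cut the lift into independent pieces. Write a word of length $m$ across a framed cube of side $m$ in $\Z^d$, and call the result a \emph{card}. Let $X_d(L)$ be the shift that forbids the cards of the words outside $L$, and nothing else (Definition~\ref{d:cards}). This shift is effective and strongly irreducible, and the counting and communication obstacles never apply to it (Proposition~\ref{p:ext}). For which $L$ is it sofic?
\end{example}

We show that $X_d(L)$ is sofic for some $d$ exactly when the words of length $m$ in $L$ can be recognized by a nondeterministic program of polynomial length in polynomial time. In other words, $L$ must belong to $\NPpoly$. The necessity of this condition has little to do with cards: it holds for the language of every block gluing sofic shift. Together with a construction in the plane, this determines the languages of block gluing sofic shifts up to polynomial-time reductions, in every dimension $d\ge2$. One consequence is that the cards of unsatisfiable formulas form a sofic shift in some dimension if and only if $\mathrm{coNP}\subseteq\NPpoly$. Any general criterion for soficness must therefore contain this question of complexity theory.

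The new obstacle comes from putting so many patterns inside one cube that its border carries only one bit per pattern. Some border must then serve half of all patterns, and a short list of borders certifies the whole language. The halving argument is the one used by Fortnow and Santhanam~\cite{FS} and Dell and van Melkebeek~\cite{DvM} against instance compression; see also the fractional covers of~\cite{KKN}. Our observation is that a covering SFT performs such a compression. For the converse we use the simulation theorem to distribute non-uniform advice, and fold a computation into each card as in~\cite{Bor,JV}. The closest earlier results that we know are the description of sets of periods of SFTs by complexity classes, due to Jeandel and Vanier~\cite{JV}, and the study of the speed of sofic realizations by Sablik and Schraudner~\cite{SS}. Neither decides whether a given shift is sofic.

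\begin{remark}
Our criterion is exact up to a polynomial, which is absorbed by the choice of the dimension or, in the plane, by padding. We do not obtain a characterization of all sofic shifts in a fixed dimension. In general a simple language does not suffice: the mirror shift (see~\cite{DR}) has a polynomial-time language and is not sofic.
\end{remark}

Section~\ref{s:prel} fixes the definitions. Section~\ref{s:main} states the main theorems and proves the necessary condition. Section~\ref{s:advice} proves sufficiency, gives examples, and compares our obstacle with the method of extender sets. A technical lemma is proved in the Appendix.

\section{Preliminaries}\label{s:prel}

\paragraph{Shift spaces}
We write $[n]=\{0,\dots,n-1\}$, denote the basis vectors by $e_1,\dots,e_d$, and measure distances in the maximum norm. Logarithms are binary. A pattern is \emph{globally admissible} in a shift $X$ if it occurs in a configuration of $X$. Let $\Lang_n(X)$ be the set of such patterns with support $[n]^d$. The \emph{language} of $X$ is $\Lang(X)=\bigcup_n\Lang_n(X)$.

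A set is \emph{co-enumerable} if its complement is recursively enumerable. Sofic shifts are effective, and by compactness the language of an effective shift is co-enumerable. Every sofic shift is the projection of a \emph{covering} SFT whose rules involve only pairs of cells $v,v+e_i$. Sofic shifts are closed under products, under imposing additional local rules, and under letter-by-letter projections.

A shift is \emph{strongly irreducible} with gap $g$ if any two globally admissible patterns whose supports are at distance greater than $g$ occur together in some configuration. It is \emph{block gluing} with gap $g$ if this holds whenever the two supports are rectangular boxes.

We use the following simulation theorem.

\begin{theorem}[\cite{DRS,AS}, improving \cite{Hoc}]\label{th:sim}
Let $k<d$ and let $Z$ be an effective shift on $\Z^k$. Then the shift $Z^\uparrow$ on $\Z^d$ that consists of the configurations $v\mapsto z(v_1,\dots,v_k)$, $z\in Z$, is sofic.
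\end{theorem}

\paragraph{Computability and Kolmogorov complexity}
We need the nondeterministic distinguishing complexity of~\cite{BFL}, for finite sets instead of single strings.

\begin{notation}
Fix a universal machine $U$ with polynomial overhead. Let $S$ be a set of words of one length, or of patterns of one size. Then $\CN^t(S)$ is the least length of a program $p$ such that, for every $x$ of this length or size,
\[
x\in S\iff U(p,x,u)\text{ accepts within $t$ steps for some }u.
\]
\end{notation}

A language $L\subseteq\Sigma^*$ is in $\NPpoly$ if there are a nondeterministic polynomial-time machine $V$ and \emph{advice} strings $\alpha_m$ of polynomial length such that $w\in L$ if and only if $V$ accepts $(w,\alpha_{|w|})$. The advice need not be computable. Equivalently,
\[
\CN^{\poly(m)}(L\cap\Sigma^m)\le\poly(m).
\]
A language $L$ \emph{reduces} to $L'$ if some polynomial-time algorithm, given $x$, either rejects or outputs a list of words, and $x\in L$ exactly when it outputs a list contained in $L'$. Two languages are \emph{polynomially equivalent} if each reduces to the other. Co-enumerability and membership in $\NPpoly$ are preserved by these reductions.

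\section{Soficness is equivalent to low time-bounded complexity}\label{s:main}

\begin{definition}\label{d:cards}
Let $d\ge2$, let $\Sigma$ be a finite alphabet, and let $w=w_0\dots w_{m-1}\in\Sigma^m$ with $m\ge2$. The \emph{card} $K_d(w)$ is the pattern on $[m]^d$ whose cell $v$ carries the letter $w_{v_1}$ and the \emph{types} $\tau_1(v),\dots,\tau_d(v)$, where
\[
\tau_i(v)=\low\ \text{ if }v_i=0,\qquad \tau_i(v)=\high\ \text{ if }v_i=m-1,\qquad \tau_i(v)=\midd\ \text{ otherwise}.
\]
Let $A=(\Sigma\times\{\low,\midd,\high\}^d)\cup\{*\}$, where $*$ is a blank. For $L\subseteq\Sigma^*$, the shift $X_d(L)\subseteq A^{\Z^d}$ is defined by forbidding the cards $K_d(w)$ with $w\notin L$.
\end{definition}

The extent of a card can be read from any of its cells, by walking along each axis until the types $\low$ and $\high$ are met. Hence \emph{two occurrences of cards in a configuration either coincide or are disjoint}. A pattern is globally admissible in $X_d(L)$ if and only if it contains no forbidden card, because it can be completed by blanks. In particular $K_d(w)$ is globally admissible if and only if $w\in L$. Since cards are connected, $X_d(L)$ is strongly irreducible with gap~$1$.

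\begin{theorem}\label{th:main}
For every language $L\subseteq\Sigma^*$ the following are equivalent:
\begin{itemize}
\item[(i)] $X_d(L)$ is sofic for some $d\ge2$;
\item[(ii)] $X_d(L)$ is sofic for all large enough $d$;
\item[(iii)] $L$ is co-enumerable and $\CN^{\poly(m)}(L\cap\Sigma^m)\le\poly(m)$, that is, $L\in\NPpoly$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:lang}
Let $d\ge2$.
\begin{itemize}
\item[(a)] The language of every block gluing sofic shift $X$ on $\Z^d$ is co-enumerable and belongs to $\NPpoly$. More precisely, $\CN^{\poly(n)}(\Lang_n(X))=O(n^{d^2})$.
\item[(b)] Every co-enumerable language in $\NPpoly$ is polynomially equivalent to the language of a strongly irreducible sofic shift on $\Z^d$.
\end{itemize}
\end{theorem}

Example~\ref{ex:lift} shows that the gluing hypothesis in (a) cannot be dropped. Both upper bounds on complexity follow from one statement, which applies to every sofic shift.

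\begin{definition}
Let $n\le\ell$. A set $D\subseteq\Lang_n(X)$ is \emph{$\ell$-free} if, for every $q$ and every choice of patterns $P_u\in D$ indexed by $u\in[q]^d$, some configuration of $X$ displays $P_u$ on $\ell u+[n]^d$ for all $u$.
\end{definition}

\begin{theorem}\label{th:border}
Let $X$ be a sofic shift on $\Z^d$. For all $n\le\ell$ and every non-empty $\ell$-free set $D\subseteq\Lang_n(X)$ there is a set $S$ with $D\subseteq S\subseteq\Lang_n(X)$ and
\[
\CN^{\poly(\ell)}(S)=O\bigl(\ell^{d(d-1)}(1+\log|D|)\bigr).
\]
The polynomial and the implied constant depend only on $X$.
\end{theorem}

\begin{proof}
Fix a nearest-neighbor covering SFT $Y$ with at most $2^\gamma$ letters, where $\gamma\ge1$ is an integer. Put
\[
q=2d\gamma\,\ell^{d-1},\qquad N=q\ell,\qquad M=q^d.
\]
The cube $[N]^d$ contains the $M$ \emph{slots} $\ell u+[n]^d$, $u\in[q]^d$. Exactly $2dN^{d-1}$ cells outside the cube are nearest neighbors of cells inside it. Call a coloring of these cells a \emph{border} if it is the restriction of a configuration of $Y$. A border is specified by
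\[
2d\gamma N^{d-1}=2d\gamma\,\ell^{d-1}q^{d-1}=M
\]
bits, so there are at most $2^M$ borders.

A \emph{filling} of a border $b$ is a coloring of $[N]^d$ which, together with $b$, violates no rule of $Y$. Let $S_b$ be the set of patterns that appear in at least one slot of the projection of at least one filling of $b$.

\begin{claim}\label{c:sound}
$S_b\subseteq\Lang_n(X)$ for every border $b$.
\end{claim}
\begin{proof}
Take $y\in Y$ extending $b$, and replace its restriction to $[N]^d$ by any filling of $b$. The rules involve only nearest neighbors, so the result belongs to $Y$ and its projection belongs to $X$.
\end{proof}

\begin{claim}\label{c:half}
For every non-empty $D'\subseteq D$ there is a border $b$ with $|S_b\cap D'|\ge|D'|/2$.
\end{claim}
\begin{proof}
Since $D$ is $\ell$-free, every $M$-tuple of patterns from $D'$ appears in the slots of some configuration of $X$. Lift this configuration to $Y$ and let $b$ be its border. All entries of the tuple then lie in $S_b$. Therefore
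\[
|D'|^M\le\sum_b|S_b\cap D'|^M\le 2^M\max_b|S_b\cap D'|^M,
\]
and we take the $M$-th root.
\end{proof}

Apply Claim~\ref{c:half} repeatedly to the part of $D$ that is not yet covered. This gives borders $b_1,\dots,b_r$, with $r\le1+\log|D|$, such that $S=S_{b_1}\cup\dots\cup S_{b_r}$ contains $D$. By Claim~\ref{c:sound}, $S\subseteq\Lang_n(X)$.

The program for $S$ contains $n$, $\ell$ and these borders, so its length is $O(rM)$. On input $P$ it guesses an index $i$, a slot, and a coloring of $[N]^d$. It checks that the coloring is a filling of $b_i$ whose projection shows $P$ in the chosen slot. Since $M=O(\ell^{d(d-1)})$, $N=O(\ell^d)$ and $r=O(n^d)$, the length and the running time are as claimed.
\end{proof}

\begin{remark}
It may be undecidable whether a given coloring is a border. A program therefore cannot simply guess a border for its input. The theorem shows that polynomially many borders, fixed in advance, suffice for all inputs.
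\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:lang}(a)]
Let $g$ be the gap. The set $\Lang_n(X)$ is $(n+g)$-free. Indeed, glue the chosen cubes one at a time along the first axis, extending the result at each step to a globally admissible pattern on its bounding box. Then glue the resulting boxes along the second axis, and so on. Theorem~\ref{th:border} with $D=\Lang_n(X)$ gives $S=\Lang_n(X)$, and $\log|D|=O(n^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (i)$\Rightarrow$(iii)]
The language $L$ reduces to $\Lang(X_d(L))$, so it is co-enumerable. Let $m\ge2$ and let $D=\{K_d(w):w\in L\cap\Sigma^m\}$; we may assume that $D$ is non-empty. Cards from $D$ placed side by side create no other card, since overlapping cards coincide. So $D$ is $m$-free. The set $S$ given by Theorem~\ref{th:border} contains $K_d(w)$, for $w\in\Sigma^m$, if and only if $w\in L$. Hence
\begin{equation}\label{eq:bound}
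\CN^{\poly(m)}(L\cap\Sigma^m)=O\bigl(m^{d(d-1)+1}\bigr),
\end{equation}
as required.
\end{proof}

The implication (ii)$\Rightarrow$(i) is trivial. The remaining parts of both theorems are proved in the next section.

\section{Advice}\label{s:advice}

A card has room for a polynomial-time computation, but the computation needs advice. The advice may be uncomputable, and a covering SFT cannot trust arbitrary advice. We solve this by allowing all advice that never causes a word outside $L$ to be accepted. This condition defines an effective shift, to which Theorem~\ref{th:sim} applies.

\subsection{Checking cards with advice}

The \emph{snake order} on $[m]^c$ starts at the origin. At a cell $v$, the current direction of axis $i$ is positive if $v_{i+1}+\dots+v_c$ is even, and negative otherwise. The successor of $v$ is obtained by one step along the first axis on which a step in the current direction stays in the cube. This is the reflected $m$-ary Gray code, and it visits every cell once. We use two of its properties. The successor and the predecessor of a cell are determined by its types and the parities of its coordinates. For $k\le c$, the first $m^k$ cells form the face $[m]^k\times\{0\}^{c-k}$, in the snake order of that face.

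Fix integers $1\le k\le c$, a finite alphabet $B$, and a nondeterministic machine $\mathcal M$ with one right-infinite tape and a rejecting state. We regard halting as idling forever. For $w\in\Sigma^m$ and $\zeta\in B^{[m]^k}$, let $I(w,\zeta)$ be the word that lists, in snake order, the triples
\[
\bigl(w_{v_1},\ (\tau_1(v),\dots,\tau_k(v)),\ \zeta(v)\bigr),\qquad v\in[m]^k.
\]
We say that $(w,\zeta)$ \emph{passes} if $\mathcal M$ has a run of $m^c-1$ steps on $I(w,\zeta)$ that avoids the rejecting state. An \emph{$m$-window} of $z\in B^{\Z^k}$ is its restriction to a translate of $[m]^k$.

\begin{proposition}\label{p:advice}
Let $L$ be co-enumerable. Assume that there is $z\in B^{\Z^k}$ such that, for all $m\ge2$, all $w\in\Sigma^m$ and all $m$-windows $\zeta$ of $z$, the pair $(w,\zeta)$ passes if and only if $w\in L$. Then $X_d(L)$ is sofic for every $d\ge2c$.
\end{proposition}

The covering SFT must be unable to overlook a card, and must be free to ignore everything else. This is ensured by the next lemma, which is proved in the Appendix.

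\begin{lemma}\label{l:cards}
There is an SFT on $\Z^d$ with a first layer over $A$ and a second layer that marks some cells as \emph{active}, such that
\begin{itemize}
\item[(a)] in each of its configurations, all cells of all cards of the first layer are active;
\item[(b)] every $x\in A^{\Z^d}$ is the first layer of a configuration whose active cells are exactly the cells of the cards of $x$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:advice}]
Let $Z\subseteq B^{\Z^k}$ be defined by forbidding every $\zeta\in B^{[m]^k}$, $m\ge2$, such that $(w,\zeta)$ passes for some $w\in\Sigma^m\setminus L$. Passing is decidable and $L$ is co-enumerable, so $Z$ is effective. It contains $z$. Since $k<d$, Theorem~\ref{th:sim} shows that $Z^\uparrow$ is sofic.

Take the product of $Z^\uparrow$ with the SFT of Lemma~\ref{l:cards}, and add a layer that is constrained only at active cells. Each active cell $v$ stores bits $p_1(v),\dots,p_d(v)$, subject to the rules $p_i(v)=0$ if $\tau_i(v)=\low$, and $p_i(v)=1-p_i(v-e_i)$ otherwise. Inside a card these bits are the parities of the coordinates relative to the card.

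Write these relative coordinates as $(s,t,r)\in[m]^c\times[m]^c\times[m]^{d-2c}$. The cells with $r=0$ store a space-time diagram of $\mathcal M$. The tape position is the rank of $s$ in the snake order, and the time is the rank of $t$. We impose three rules.
\begin{itemize}
\item At $t=0$ the head is at $s=0$, in the initial state. A cell with $s_{k+1}=\dots=s_c=0$ holds the triple made of its letter from $\Sigma$, its first $k$ types and its letter from $Z^\uparrow$. The other cells hold the empty tape symbol.
\item Consecutive tape positions at consecutive times satisfy the usual local conditions for a run of $\mathcal M$.
\item The rejecting state does not occur.
\end{itemize}
These rules are local: zero coordinates are recognized by the type $\low$, and neighbors in the snake order are determined by types and parities. In $m^c-1$ steps the head visits only the first $m^c$ tape positions. So the rules can be satisfied on a card $K_d(w)$ if and only if $(w,\zeta)$ passes, where $\zeta$ is the window of the advice layer under the card.

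We have defined a sofic shift; consider its projection to the first layer. If a configuration of the projection contains $K_d(w)$, then this card is active, so $(w,\zeta)$ passes for a window $\zeta$ of a point of $Z$. By the definition of $Z$, this gives $w\in L$.

Conversely, let $x\in X_d(L)$. Use $z$ as the advice and activate exactly the cards of $x$. These cards are disjoint and their words belong to $L$, so each of them can be filled with a run that avoids rejection. Thus the projection is $X_d(L)$.
\end{proof}

\subsection{Proofs of sufficiency}

In both proofs $L$ is co-enumerable, and $V$ and $(\alpha_m)$ witness that $L\in\NPpoly$. It remains to arrange the strings $\alpha_m$ in one configuration $z$ so that they can be read from every window. Let $\nu(i)$ be the exponent of $2$ in the integer $i\neq0$.

\begin{proof}[Proof of Theorem~\ref{th:main}, (iii)$\Rightarrow$(ii)]
For $j\ge1$, the list of all $\alpha_m$ with $2^{j+2}\le m<2^{j+3}$ has length $2^{O(j)}$. So for some fixed $b\ge1$ we can encode it as a binary array $\beta_j$ on $[2^j]^b$. Put $k=b+1$.

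Define $z$ on $\Z\times\Z^b$ slice by slice. The slice $\{i\}\times\Z^b$ with $i\ne0$ has \emph{level} $j=\nu(i)+1$. It contains the periodic repetition of $\beta_j$, with a mark at each point of $\{i\}\times2^j\Z^b$. The slice $i=0$ contains zeros and no marks.

Let $2^{j+2}\le m<2^{j+3}$. Every $m$-window meets a slice of level $j$. It therefore contains a marked cell $u$ such that the next mark in the direction $e_2$ is $u+2^je_2$, and such that this mark and the cube $u+\{0\}\times[2^j]^b$ lie in the window. Conversely, any such $u$ lies in a slice of level $j$, and this cube displays $\beta_j$.

On input $I(w,\zeta)$, the machine $\mathcal M$ computes $m$ and $j$, finds such a cell $u$, extracts $\alpha_m$, and simulates $V$ on $(w,\alpha_m)$. It enters the rejecting state exactly when the simulated run rejects. The answers for $m<8$ are built in. All runs take polynomial time, hence at most $m^c-1$ steps for all $m\ge2$ if $c\ge k$ is large enough. Proposition~\ref{p:advice} applies to every $d\ge2c$.
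\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lang}(b)]
We use Proposition~\ref{p:advice} with $k=c=1$ and a padded language. Let the binary word $\beta_j$ now encode all $\alpha_m$ with $2^j\le m<2^{j+1}$. For $i=2^j(2r+1)$, let $z(i)$ consist of the bit $j\bmod2$ and the $r$-th letter of the bi-infinite repetition of $\beta_j\$$, where $\$$ is a separator. Put $z(0)=(0,\$)$.

Any window of $z$ of suitable length $\poly(m)$ determines $\alpha_m$ in polynomial time. Indeed, suppose that we have located the multiples of $2^h$ in a window of length at least $2^{h+3}$. They split into two classes modulo $2^{h+1}$. The first component of $z$ is constant on the class with $\nu=h$. It is not constant on the other class, which contains positions with $\nu=h+1$ and with $\nu=h+2$. So we can tell the classes apart. By induction we locate the positions with $\nu=j$, and read $\beta_j$ between two separators.

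Add a letter $\square$ to $\Sigma$. Suppose that the letters in the input of $\mathcal M$ begin with $w\square$, where $w\in\Sigma^m$ and $m\ge2$. Then $\mathcal M$ extracts $\alpha_m$ and simulates $V$ on $(w,\alpha_m)$. We arrange that every run lasts the same number $T(m)$ of steps. To this end $\mathcal M$ first lays off a zone of $m^e$ cells, for a large constant $e$, by moves that depend only on $m$. It then sweeps the zone $m^e$ times, performing one step of the above computation per sweep. At step $T(m)$ it rejects if the simulated run has rejected. It never rejects at another step, or on inputs of another form. The function $T$ is polynomially bounded and computable in time $\poly(m)$.

Let $L'$ consist of all words over $\Sigma\cup\{\square\}$ except the words
\[
v=w\square u\qquad\text{with } w\in\Sigma^*\setminus L,\quad |w|\ge2,\quad |v|>T(|w|).
\]
This language is co-enumerable. Consider $v=w\square u$ with $w\in\Sigma^*$ and $|w|\ge2$, and a window $\zeta$ of $z$ of length $|v|$. If $|v|\le T(|w|)$, the machine has no time to reject, so $(v,\zeta)$ passes. Otherwise the whole computation takes place within the input, and $(v,\zeta)$ passes if and only if $w\in L$. Words of any other form always pass. By Proposition~\ref{p:advice}, the strongly irreducible shift $X_d(L')$ is sofic for every $d\ge2$.

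The map $w\mapsto K_d(w\square^{T(|w|)})$ reduces $L$ to $\Lang(X_d(L'))$; words shorter than $2$ are treated separately. In the other direction, given a pattern, list the words $w\in\Sigma^*$ with $|w|\ge2$ such that it contains a card $K_d(w\square u)$ of side greater than $T(|w|)$. The pattern is globally admissible exactly when all these words are in $L$.
\end{proof}

\subsection{Examples}

\begin{example}[formulas and graphs]
The cards of satisfiable formulas form a sofic shift in all large dimensions. So do the cards of pairs of non-isomorphic graphs, since this language is in $\mathrm{AM}\subseteq\NPpoly$ (see~\cite{AB}). The cards of unsatisfiable formulas form a sofic shift in some dimension if and only if $\mathrm{coNP}\subseteq\NPpoly$. This inclusion would collapse the polynomial hierarchy~\cite{Yap}.
\end{example}

\begin{example}[undecidable, but never hard]
Every co-enumerable set of unary words is in $\NPpoly$. So the language of a strongly irreducible sofic shift can be undecidable. Nevertheless, the language of a block gluing sofic shift is never EXPSPACE-hard. Indeed, for large $m$ put $s=m^{\lceil\log m\rceil}$ and take the first set $S\subseteq\{0,1\}^m$ with $\CN^s(S)>s$. It exists by counting and can be found in space $2^{O(m)}$, so $\mathrm{EXPSPACE}\not\subseteq\NPpoly$. For instance, the cards of pairs of equivalent regular expressions with squaring, an EXPSPACE-complete language~\cite{MS}, are non-sofic in every dimension.
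\end{example}

\begin{example}[the dimension matters]
Fix $d\ge2$. For large $m$, let $L\cap\{0,1\}^m$ be the first subset $S$ of the first $m^{d^2}$ words such that $\CN^{2^m}(S)\ge m^{d^2}$. Such a subset exists by counting. The language $L$ is decidable and violates \eqref{eq:bound}, so $X_d(L)$ is not sofic. But $L$ has polynomially many words of each length, so $X_{d'}(L)$ is sofic for all large $d'$.
\end{example}

Theorem~\ref{th:border} also turns known hardness results into non-soficness of shifts that were not designed for the purpose.

\begin{example}[ground states of a spin glass]
Let each cell $v\in\Z^3$ carry a spin $\sigma_v=\pm1$ and the couplings $J\in\{-1,0,1\}$ of the three edges $\{v,v+e_i\}$. Let $G$ consist of the configurations in which no flip of finitely many spins lowers the energy $-\sum J_{uv}\sigma_u\sigma_v$. We claim that $G$ is not sofic unless $\mathrm{coNP}\subseteq\NPpoly$.

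Consider the patterns on $[n]^3$ in which all edges touching the outer layer of the cube have coupling zero. Such a pattern is globally admissible only if its spins minimize its energy, and the minimizing patterns form an $n$-free set. If $G$ is sofic, Theorem~\ref{th:border} provides $\NPpoly$ certificates of optimality. To certify that the minimum energy of a finite instance exceeds a given number, we can then guess an optimal assignment together with its certificate. This problem is coNP-hard by a theorem of Barahona~\cite{Bar}.
\end{example}

\subsection{Comparison with the method of extender sets}

The \emph{extender set} of a pattern $P$ on $[n]^d$ is the set of colorings of $\Z^d\setminus[n]^d$ that complete $P$ to a configuration of the shift. The criteria of~\cite{Pav,KM}, and the communication bound for cubes in~\cite{GM}, can prove non-soficness only when the number of extender sets is not $2^{O(n^{d-1})}$. They say nothing about card shifts.

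\begin{proposition}\label{p:ext}
For every $L$ and every $d\ge2$, the patterns in $\Lang_n(X_d(L))$ have $2^{O(n^{d-1})}$ different extender sets.
\end{proposition}

\begin{proof}
Let $P$ be globally admissible on $Q=[n]^d$. Suppose that a translated card, with support $K$, agrees with $P$ on $K\cap Q\ne\emptyset$, and that $K\not\subseteq Q$. Call the restriction of $P$ to $K\cap Q$ a \emph{fragment}. The extender set of $P$ depends only on its fragments, because a forbidden card that meets both $Q$ and its complement meets $Q$ in a fragment. Distinct fragments are disjoint, for the same reason as distinct cards.

A fragment with sides $a_1,\dots,a_d$ is described, relative to one of its cells, by $O(\max_i a_i)$ bits. It also contains at least $\max_i a_i$ cells of the outer layer of $Q$. To see this, let $m$ be the side of $K$. If $K$ sticks out of $Q$ along only one axis, the fragment has a face of $m^{d-1}\ge m$ cells in the outer layer. Otherwise, for each $i$ it sticks out along some axis $j\ne i$, and the corresponding face contains a segment of $a_i$ cells.

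Attach a self-delimiting description of each fragment to its first cell in the outer layer. This describes all the fragments with $O(n^{d-1})$ bits in total.
\end{proof}

\section{Conclusion}

Time-bounded Kolmogorov complexity was introduced into this subject in~\cite{DR} as an obstacle to soficness. For card shifts it is, up to a polynomial, the only obstacle beyond effectiveness, provided that it is measured for sets of patterns and with nondeterministic programs. The resulting class is $\NPpoly$. Nondeterminism comes from the hidden letters, and non-uniformity comes from the borders that a covering SFT can supply. In a fixed dimension our two bounds do not match. Soficness of $X_d(L)$ gives programs of length $O(m^{d(d-1)+1})$, while our construction runs programs for at most $m^{d/2}$ steps.

\begin{problem*}
For a fixed $d$, describe by a resource-bounded complexity condition exactly the languages $L$ for which $X_d(L)$ is sofic.
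\end{problem*}

\begin{thebibliography}{99}\small
\bibitem{AB} S.~Arora and B.~Barak. \emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.
\bibitem{AS} N.~Aubrun and M.~Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.}, 126:35--63, 2013.
\bibitem{Bar} F.~Barahona. On the computational complexity of Ising spin glass models. \emph{J. Phys. A}, 15:3241--3253, 1982.
\bibitem{Bor} B.~Borchert. Formal language characterizations of P, NP, and PSPACE. \emph{J. Autom. Lang. Comb.}, 13, 2008.
\bibitem{BFL} H.~Buhrman, L.~Fortnow, and S.~Laplante. Resource-bounded Kolmogorov complexity revisited. \emph{SIAM J. Comput.}, 31(3):887--905, 2002.
\bibitem{CGPV} A.~Callard, P.~Guillon, L.~Paviet Salomon, and P.~Vanier. Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207, 2026.
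\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), 2014.
\bibitem{Des} J.~Destombes. \emph{Algorithmic complexity and soficness of shifts in dimension two}. PhD thesis, 2021. arXiv:2309.12241.
\bibitem{DR} J.~Destombes and A.~Romashchenko. Resource-bounded Kolmogorov complexity provides an obstacle to soficness of multidimensional shifts. arXiv:1805.03929, 2018.
\bibitem{DLS} B.~Durand, L.~Levin, and A.~Shen. Complex tilings. \emph{J. Symb. Logic}, 73(2):593--613, 2008.
\bibitem{DRS} B.~Durand, A.~Romashchenko, and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. Syst. Sci.}, 78(3):731--764, 2012.
\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. Syst. Sci.}, 77(1):91--106, 2011.
\bibitem{GM} N.~Gladkov and I.~Mitrofanov. The Odd Shift is not sofic in dimensions $d\ge3$. arXiv:2611.21008, 2026.
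\bibitem{GJ} P.~Guillon and E.~Jeandel. Infinite communication complexity. Preprint, 2015.
\bibitem{Hoc} M.~Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.}, 176:131--167, 2009.
\bibitem{JV} E.~Jeandel and P.~Vanier. Characterizations of periods of multidimensional shifts. arXiv:1303.2462, 2013.
\bibitem{KKN} M.~Karchmer, E.~Kushilevitz, and N.~Nisan. Fractional covers and communication complexity. \emph{SIAM J. Discrete Math.}, 8(1):76--92, 1995.
\bibitem{KM} S.~Kass and K.~Madden. A sufficient condition for non-soficness of higher-dimensional subshifts. \emph{Proc. AMS}, 141(11):3803--3816, 2013.
\bibitem{LM} D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.
\bibitem{MS} A.~Meyer and L.~Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In \emph{Proc. 13th Symp. on Switching and Automata Theory}, 125--129, 1972.
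\bibitem{Moz} S.~Mozes. Tilings, substitution systems and dynamical systems generated by them. \emph{J. Anal. Math.}, 53:139--186, 1989.
\bibitem{Pav} R.~Pavlov. A class of nonsofic multidimensional shift spaces. \emph{Proc. AMS}, 141(3):987--996, 2013.
\bibitem{SS} M.~Sablik and M.~Schraudner. Algorithmic complexity for the realization of an effective subshift by a sofic. In \emph{Proc. ICALP}, 2016.
\bibitem{Wes} L.~B. Westrick. Seas of squares with sizes from a $\Pi^0_1$ set. \emph{Israel J. Math.}, 222:431--462, 2017.
\bibitem{Yap} C.~K. Yap. Some consequences of non-uniform conditions on uniform classes. \emph{Theoret. Comput. Sci.}, 26:287--300, 1983.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{l:cards}}

For a non-blank cell $v$, let $J(v)=\{i:\tau_i(v)\ne\low\}$. Call $v$ \emph{regular} if it is non-blank and, for every $i\in J(v)$, the cell $v-e_i$ is non-blank and satisfies three conditions:
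\begin{itemize}
\item $\tau_i(v-e_i)\ne\high$;
\item $\tau_j(v-e_i)=\tau_j(v)$ for all $j\ne i$;
\item if $i\ne1$, it carries the same letter of $\Sigma$ as $v$.
\end{itemize}
The second layer gives each cell bits $g,\delta_2,\dots,\delta_d$ and an activity bit. Blank cells are inactive and their other bits are zero. At a non-blank cell $v$ we impose the following rules.
\begin{itemize}
\item[(R1)] If $v$ is regular and $g(v-e_i)=1$ for all $i\in J(v)$, then $g(v)=1$.
\item[(R2)] Let $g(v)=1$ and $i\ge2$. If $\tau_1(v)=\tau_i(v)=\low$, or if $1,i\in J(v)$ and $\delta_i(v-e_1-e_i)=1$, then $\delta_i(v)=1$.
\item[(R3)] If all types of $v$ are $\high$ and $g(v)=\delta_2(v)=\dots=\delta_d(v)=1$, then $v$ is active.
\item[(R4)] If $v$ is active, then $v-e_i$ is active for all $i\in J(v)$.
\end{itemize}

\medskip\noindent\emph{Proof of (a).}
All cells of a card are regular. By induction on the sum of the relative coordinates, (R1) gives $g=1$ on the whole card, and (R2) gives $\delta_i=1$ wherever the first and the $i$-th relative coordinates are equal. So the top corner is active by (R3), and the whole card is active by (R4).

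\medskip\noindent\emph{Proof of (b).}
Say that $v$ is \emph{grounded with corner} $u$ if $u\le v$ coordinate-wise and the box $[u,v]$ has the following properties. It contains no blanks, the letter from $\Sigma$ at $y\in[u,v]$ depends only on $y_1$, and for each $i$:
\[
\tau_i(y)=\low\iff y_i=u_i;\qquad \tau_i(y)=\midd\ \text{ if }u_i<y_i<v_i;\qquad \tau_i(y)=\tau_i(v)\ \text{ if }y_i=v_i.
\]
The corner is unique, and every cell of $[u,v]$ is grounded with the same corner.

Put $g(v)=1$ exactly when $v$ is grounded. Put $\delta_i(v)=1$ exactly when $v$ is grounded and $v_1-u_1=v_i-u_i$. Activate exactly the cells of cards. Rules (R2) and (R4) clearly hold. Under the premise of (R3), the box $[u,v]$ is a cube and displays a card, so (R3) holds too.

It remains to check (R1). Let $v$ be regular, and let $v-e_i$ be grounded for all $i\in J(v)$. If $J(v)$ is empty, then $v$ is grounded with corner $v$. Otherwise, all the cells $v-e_i$ with $i\in J(v)$ have the same corner $u$. Indeed, for distinct $i,j\in J(v)$, regularity places $v-e_i-e_j$ in the boxes of both $v-e_i$ and $v-e_j$. Regularity also gives $u_j=v_j$ for $j\notin J(v)$. Hence the boxes $[u,v-e_i]$, $i\in J(v)$, cover $[u,v]\setminus\{v\}$.

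Consider a cell $y$ of such a box. The conditions on its types, relative to $[u,v]$, follow from those for $[u,v-e_i]$ and from the first two conditions of regularity. Its letter is the letter at $(y_1,u_2,\dots,u_d)$.

At $v$ itself the conditions on types hold, because $u_i<v_i$ exactly for $i\in J(v)$. The letter of $v$ equals that of $v-e_i$ for any $i\in J(v)\setminus\{1\}$. If there is no such $i$, then $v$ is the only cell of $[u,v]$ with first coordinate $v_1$. Thus $v$ is grounded, and (R1) holds. \qed

\end{document}
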